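\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\dV}{{\rm dV}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Yc}{Y_{\rm curl}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\w}{\wedge}
\newcommand{\ip}{\lrcorner\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The curl--Yamabe constant in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

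\begin{abstract}
Wang and Zhang asked whether $\Yc(M,[g])<\Yc(\Sp^n)$ for every closed oriented manifold that is not conformally the round sphere. They proved this when $n>3$ and $g$ is not locally conformally flat. We show that for $n=3$ the answer depends on the cohomology ring. If the triple cup product on $H^1(M;\R)$ vanishes, then every non-round conformal class satisfies the strict inequality, and the curl--Yamabe equation has a minimizing solution. The proof uses a nonlinear mass whose sign requires no curvature assumption. In general the answer is negative: certain products of a hyperbolic surface and a circle carry an open set of metrics for which $\Yc(M,[g])=\Yc(\Sp^3)$ and no minimizer exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed, connected, oriented Riemannian manifold $(M^n,g)$, where $n\equiv3\pmod4$. Its curl--Yamabe constant is the conformal invariant
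\begin{equation}\label{eq:inf}
\Yc(M,[g])=\inf_{\int\alpha\w\rd\alpha>0}
\frac{\big(\int_M|\curl\alpha|^{\frac{2n}{n+1}}\dV_g\big)^{\frac{n+1}{n}}}{\int_M\alpha\w\rd\alpha},
\end{equation}
where $\alpha$ runs over $\frac{n-1}2$-forms and $\curl=*\rd$. A minimizer yields a nontrivial solution of the curl--Yamabe equation
\begin{equation}\label{eq:Yamabe}
\curl\alpha=\tfrac{n+1}{2}|\alpha|^{\frac2{n-1}}\alpha .
\end{equation}
Wang and Zhang computed $\Yc(\Sp^n)$ and classified its minimizers in \cite{WZb}. In \cite{WZc} they proved that $\Yc(M,[g])\le\Yc(\Sp^n)$, and that a minimizer exists if this inequality is strict. The following question is posed in \cite{WZb}.

\medskip
\noindent{\bf Question.} {\it Is $\Yc(M,[g])<\Yc(\Sp^n)$ unless $(M,g)$ is conformal to the round sphere?}
\medskip

By \cite[Theorem 1.3]{WZc}, the answer is yes if $n>3$ and $g$ is not locally conformally flat. That proof relies on the Weyl tensor, so it gives no information for $n=3$. This is the dimension treated here. Our first result gives a positive answer under a purely topological condition.

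\begin{theorem}\label{thm:1}
Let $M$ be a closed oriented $3$-manifold such that
\begin{equation}\label{eq:cup}
c_1\smile c_2\smile c_3=0\qquad\text{for all }c_1,c_2,c_3\in H^1(M;\R).
\end{equation}
Then $\Yc(M,[g])<\Yc(\Sp^3)$ unless $(M,g)$ is conformal to the round sphere. Consequently, for every metric $g$ on $M$, the infimum \eqref{eq:inf} is attained and \eqref{eq:Yamabe} has a nontrivial solution.
\end{theorem}

Condition \eqref{eq:cup} says that $M$ has no map of nonzero degree to $T^3$. It holds if $b_1(M)\le2$, and by \cite{SY} it holds if $M$ admits a metric of positive scalar curvature. Our second result shows that it cannot be dropped, so the Question has a negative answer.

\begin{theorem}\label{thm:2}
There are closed oriented surfaces $\Sigma$ of arbitrarily large genus such that $M=\Sigma\times\Sp^1$ carries a nonempty $C^4$-open set of smooth metrics $g$ for which
\[
\Yc(M,[g])=\Yc(\Sp^3)
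\]
and the infimum \eqref{eq:inf} is not attained. Some of these metrics are locally conformally flat, and some are not.
\end{theorem}

In particular, the hypothesis $n>3$ in \cite[Theorem 1.3]{WZc} is necessary. The examples come from the following criterion, in which $t$ is the coordinate on $\Sp^1=\R/2\pi\mathbb Z$.

\begin{theorem}\label{thm:3}
For each $h_0>0$ there is $\eta>0$ with the following property. Let $(\Sigma,g_\Sigma)$ be a closed oriented hyperbolic surface with area $V$, injectivity radius $R$ and Cheeger constant at least $h_0$, and suppose that
\[
\eta^{-1}e^{-2R}\le\tau\le\eta V^{-1/2}.
\]
If a smooth metric $g$ on $M=\Sigma\times\Sp^1$ satisfies $\|g-g_\Sigma-(1-\tau)^2\rd t^2\|_{C^4}\le\eta\tau$, then $\Yc(M,[g])=\Yc(\Sp^3)$ and the infimum is not attained.
\end{theorem}

Two things are not settled here. The Question remains open for locally conformally flat manifolds of dimension $n\ge7$. Also, Theorem~\ref{thm:2} excludes only minimizers, and we do not know whether \eqref{eq:Yamabe} always has some nontrivial solution when \eqref{eq:cup} fails.

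In the classical Yamabe problem, the cases not covered by Aubin's local test functions \cite{Aub} were resolved by Schoen \cite{Sch}, who glued a bubble to the Green function and applied the positive mass theorem. For the Dirac operator the corresponding tool is the mass endomorphism \cite{AHM}. The proof of Theorem~\ref{thm:1} follows Schoen's plan, but the Green function is replaced by three closed $3$-harmonic $1$-forms on $M\setminus\{x_0\}$. They are a global counterpart of the $n$-harmonic coordinates of Liimatainen and Salo \cite{LS}. Hadamard's determinant inequality gives a sign to the resulting mass, up to a term which is exactly a triple cup product.

Theorem~\ref{thm:3} starts from the fact that $\Hy^2\times\Sp^1$ is conformal to the complement of a round circle in $\Sp^3$. Because of this, a minimizer on $M$ would be close to a spherical one. If the latter has little flux through the circle, shortening the $\Sp^1$ factor raises its energy. If it has substantial flux, exactness forces this flux to return through the rest of $\Sigma$, at a cost of order $V^{-1/2}\gg\tau$. We use a stability estimate on $\Sp^3$ of the type introduced by Bianchi--Egnell \cite{BE} and Figalli--Zhang \cite{FZ}. Local minimality and stability of the spherical minimizers are due to Rivi\`ere \cite{Riv} and Wang--Zhang \cite{WZa}; we include a proof of the version we need. The relation between \eqref{eq:inf} and optimal metrics for the first curl eigenvalue is studied in \cite{EGP,WZa}.

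\smallskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:3} introduces the mass and proves Theorem~\ref{thm:1}. Section~\ref{sec:4} proves Theorem~\ref{thm:3} and deduces Theorem~\ref{thm:2}. The stability estimate is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

From now on $n=3$. We write $\omega=|\Sp^3|=2\pi^2$ and $Y_0=2\omega^{1/3}$. The symbols $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to constant factors.

\subsection{Energy and helicity}
It is convenient to work with the exact $2$-form $B=\rd\alpha\in L^{3/2}$. Put
\[
E_g(B)=\int_M|B|^{3/2}\dV_g,\qquad H(B)=\int_M\alpha\w B,\qquad I_g(B)=\tfrac23E_g(B)-H(B).
\]
These quantities are conformally invariant, and the quotient in \eqref{eq:inf} is $J_g=E_g^{4/3}/H$. If $H(B)>0$, then
\begin{equation}\label{eq:IJ}
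I_g(B)\le\max_{s>0}I_g(sB)=J_g(B)^3/48 .
\end{equation}
Note that $Y_0^3/48=\omega/6$.

For $2$-forms $B,D$ define pointwise
\[
\mathsf j(B)=|B|^{-1/2}*B,\qquad
\cR=\cR(B,D)=\tfrac23|B+D|^{3/2}-\tfrac23|B|^{3/2}-|B|^{-1/2}\la B,D\ra .
\]
Both $\mathsf j(B)$ and $\cR\,\dV$ are conformally invariant. We use the standard bounds
\begin{equation}\label{eq:R}
\cR\simeq\frac{|D|^2}{(|B|+|D|)^{1/2}},\qquad
|\mathsf j(B+D)-\mathsf j(B)|\lesssim\frac{|D|}{(|B|+|D|)^{1/2}} .
\end{equation}
Treating $|D|\le|B|$ and $|D|>|B|$ separately, we get
\begin{equation}\label{eq:R2}
\begin{gathered}
|B+D|^{3/2}\lesssim|B|^{3/2}+\cR,\qquad |D|\lesssim\cR^{2/3}+|B|^{1/4}\cR^{1/2},\\
(|B|+|D|)^{1/2}|D|\lesssim\cR+|B|^{3/4}\cR^{1/2}.
\end{gathered}
\end{equation}

Let $\nu$ be the unit vector dual to $*B/|B|$, and let $k$ be a symmetric $2$-tensor. The derivative of $|B|_g^2$ in the direction $k$ is $|B|^2(k(\nu,\nu)-\tr k)$. Hence that of $|B|_g^{3/2}\dV_g$ is $T_B(k)\dV_g$, where
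\[
T_B(k)=\tfrac14|B|^{3/2}\big(3k(\nu,\nu)-\tr k\big).
\]
By homogeneity, for $|k|\le\frac12$,
\begin{equation}\label{eq:var}
|B+D|_{g+k}^{3/2}\frac{\dV_{g+k}}{\dV_g}-|B+D|_g^{3/2}
=T_B(k)+O\big(|k|^2|B|^{3/2}+|k|(|B|+|D|)^{1/2}|D|\big).
\end{equation}

\subsection{Bubbles}
The positive Killing forms on $\Sp^3$ are the solutions of $\rd\xi=2*\xi$. They are spanned by a positively oriented orthonormal coframe $\xi^1,\xi^2,\xi^3$ with $\rd\xi^a=2\xi^b\w\xi^c$. Here and below, superscripts $(a,b,c)$ denote a cyclic permutation of $(1,2,3)$.

A \emph{bubble} is a form $\beta=\phi^*(*\xi)$, where $\xi$ is a positive Killing form of unit length and $\phi\in{\rm Conf}^+(\Sp^3)$. It satisfies $E(\beta)=\omega$, $H(\beta)=\omega/2$ and $\rd\,\mathsf j(\beta)=2\beta$. In stereographic coordinates its length and direction are
\begin{equation}\label{eq:bubble}
|\beta|_\delta=\Big(\frac{2\lambda}{\lambda^2+|y-y_*|^2}\Big)^2,\qquad
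\nu=\frac{(1-|\hat y|^2)v+2\la v,\hat y\ra\hat y+2v\times\hat y}{1+|\hat y|^2},\qquad \hat y=\frac{y-y_*}\lambda,
\end{equation}
for some $\lambda>0$, $y_*\in\R^3$ and $v\in\Sp^2$.

\begin{theorem}[{\cite[Theorem 1.1]{WZb}}]\label{thm:sharp}
Every closed $2$-form $B\in L^{3/2}(\Sp^3)$ satisfies $Y_0H(B)\le E(B)^{4/3}$, with equality exactly for multiples of bubbles.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{WZc}}]\label{thm:WZ}
One always has $0<\Yc(M,[g])\le Y_0$. If $\Yc(M,[g])<Y_0$, the infimum is attained. Whenever it is attained, there is a minimizer $\alpha\in W^{1,2}$ solving \eqref{eq:Yamabe} \textup{(}see \cite[Appendix A]{WZc}\textup{)}.
\end{theorem}

The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:stab}
Let $B_j$ be closed $2$-forms on $\Sp^3$ with $E(B_j)\to\omega$ and $H(B_j)\to\omega/2$. Along a subsequence there are numbers $s_j\to1$, bubbles $\beta_j$ and a constant $c>0$ such that $D_j=s_jB_j-\beta_j$ satisfies
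\[
E(D_j)\to0,\qquad I(s_jB_j)\ge\frac\omega6+c\int_{\Sp^3}\cR(\beta_j,D_j)\,\dV .
\]
\end{proposition}

We also need the regularity of weakly conformal maps, which goes back to Reshetnyak, Iwaniec and Shefel.

\begin{theorem}[{\cite[Theorem 4.4]{LS}}]\label{thm:LS}
Let $v\in W^{1,3}_{\rm loc}$ be a nonconstant map from a connected oriented smooth Riemannian $3$-manifold to $\R^3$. Suppose that almost everywhere $\rd v$ is either zero or conformal and orientation preserving. Then $v$ is a smooth conformal local diffeomorphism.
\end{theorem}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

\subsection{The mass}
Fix $x_0\in M$. After a conformal change, the Ricci tensor vanishes at $x_0$, and hence so does the full curvature tensor. In oriented normal coordinates we then have $g=\delta+O(|y|^3)$. If $g$ is locally conformally flat, we arrange that $g=\delta$ near $x_0$.

Let $N=M\setminus\{x_0\}$, and let $\hat g$ be a conformal metric on $N$ equal to $|y|^{-4}g$ near $x_0$. In the oriented coordinates $z=-y/|y|^2$ on the end of $N$,
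\[
\hat g=\delta+O(|z|^{-3}).
\]
Norms in this section refer to $\hat g$.

Suppose that $\vartheta^1,\vartheta^2,\vartheta^3$ is a positively oriented coframe on the end whose members are $\delta$-orthogonal and have a common $\delta$-length at most $1$. For the metric $\delta$ we have $\sum_aT_{\vartheta^b\w\vartheta^c}=0$, so \eqref{eq:var} gives
\begin{equation}\label{eq:cancel}
\tfrac23\sum_a|\vartheta^b\w\vartheta^c|^{3/2}\dV_{\hat g}-2\,\vartheta^1\w\vartheta^2\w\vartheta^3=O(|z|^{-6})\,\rd z .
\end{equation}

Choose a smooth map $u:N\to\R^3$ with $u=z$ near infinity, and put
\[
\bar B^a=\rd u^b\w\rd u^c,\qquad\mu=\rd u^1\w\rd u^2\w\rd u^3 .
\]
The space $L^{3/2}+L^2$ is reflexive, with dual $L^3\cap L^2$. Let $\mathcal X$ be the closure in it of the forms $\rd\varphi$, where $\varphi$ is a smooth compactly supported $1$-form on $N$. For $D=(D^1,D^2,D^3)\in\mathcal X^3$ define
\begin{equation}\label{eq:F}
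\cF(D)=\int_N\Big(\tfrac23\sum_a|\bar B^a+D^a|^{3/2}\dV-2\mu-\sum_a\rd u^a\w D^a\Big),\qquad
\mathfrak m=\inf_{\mathcal X^3}\cF .
\end{equation}
We call $\mathfrak m$ the mass. With this sign convention, negative mass lowers the quotient.

\begin{lemma}\label{lem:exist}
The integral \eqref{eq:F} converges absolutely, $\cF$ is continuous, and $\mathfrak m$ is attained. For a minimizer $D$, the $1$-forms $\theta^a=\mathsf j(\bar B^a+D^a)$ are weakly closed, and $\gamma^a=\theta^a-\rd u^a$ belongs to $L^2\cap L^3$.
\end{lemma}

\begin{proof}
The integrand of $\cF(0)$ is integrable by \eqref{eq:cancel}. The integrand of $\cF(D)$ differs from it by
\[
\sum_a\big(\mathsf j(\bar B^a)-\rd u^a\big)\w D^a+\sum_a\cR(\bar B^a,D^a)\dV .
\]
Since $\mathsf j(\bar B^a)-\rd u^a=O(|z|^{-3})$ lies in $L^2\cap L^3$, the first sum defines a bounded linear functional. By \eqref{eq:R},
\[
\cR(\bar B^a,D^a)\gtrsim\min\{|D^a|^2,|D^a|^{3/2}\}.
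\]
The reverse bound holds outside a compact set, and $\cR\lesssim|D^a|^{3/2}$ holds everywhere. Thus the convex functional $\cF$ is bounded on bounded sets, hence continuous, and $\cF(D)\gtrsim\|D\|^{3/2}$ for large $\|D\|$. So a minimizer exists.

Its Euler--Lagrange equation is $\int_N\gamma^a\w\rd\varphi=0$ for all compactly supported $\varphi$, which says that $\theta^a$ is closed. Finally, by \eqref{eq:R}, $|\theta^a-\mathsf j(\bar B^a)|\lesssim|D^a|^{1/2}$ everywhere, and it is $\lesssim\min\{|D^a|,|D^a|^{1/2}\}$ outside a compact set. Hence $\gamma^a\in L^2\cap L^3$.
\end{proof}

\subsection{The sign of the mass}
By conformal invariance, $\gamma^a\in L^3(M,g)$. There are cut-off functions at $x_0$ whose differentials tend to zero in $L^{3/2}(M,g)$, so $\gamma^a$ is weakly closed on all of $M$. It therefore defines a class $[\gamma^a]\in H^1(M;\R)$.

\begin{proposition}\label{prop:mass}
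We have
\begin{equation}\label{eq:mass}
\mathfrak m=-\big\la[\gamma^1]\smile[\gamma^2]\smile[\gamma^3],[M]\big\ra-\int_NP,\qquad
P=\tfrac13\sum_a|\theta^a|^3\dV-\theta^1\w\theta^2\w\theta^3 .
\end{equation}
If \eqref{eq:cup} holds and $(M,g)$ is not conformal to the round sphere, then $\mathfrak m<0$.
\end{proposition}

\begin{proof}
Write $B^a=\bar B^a+D^a$. We have the pointwise identities
\begin{align*}
\tfrac23\sum_a|B^a|^{3/2}\dV&=\sum_a\theta^a\w B^a-\theta^1\w\theta^2\w\theta^3-P,\\
\sum_a\theta^a\w B^a&=3\mu+\sum_a\big(\gamma^a\w\bar B^a+\rd u^a\w D^a+\gamma^a\w D^a\big),\\
\theta^1\w\theta^2\w\theta^3&=\mu+\sum_a\big(\gamma^a\w\bar B^a+\rd u^a\w\gamma^b\w\gamma^c\big)+\gamma^1\w\gamma^2\w\gamma^3 .
\end{align*}
So the integrand of \eqref{eq:F} equals
\[
\sum_a\gamma^a\w D^a-\sum_a\rd u^a\w\gamma^b\w\gamma^c-\gamma^1\w\gamma^2\w\gamma^3-P .
\]
The first three terms are integrable by Lemma~\ref{lem:exist}, and hence so is $P$.

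The first term integrates to zero, since $\gamma^a$ is closed and $D^a\in\mathcal X$. Next, each $\gamma^a$ is the sum of a harmonic form on $M$ and the differential of a $W^{1,3}$ function, so it is an $L^3$-limit of smooth closed forms in its class. Hence $\int\gamma^1\w\gamma^2\w\gamma^3$ is the cup product in \eqref{eq:mass}, and $\gamma^b\w\gamma^c$ is weakly closed. Let $\zeta_L$ be a cut-off function passing from $1$ to $0$ on $\{L<|z|<2L\}$, with $|\rd\zeta_L|\lesssim1/L$. Then
\[
\Big|\int_N\zeta_L\,\rd u^a\w\gamma^b\w\gamma^c\Big|
=\Big|\int_Nu^a\,\rd\zeta_L\w\gamma^b\w\gamma^c\Big|
\lesssim\int_{|z|>L}|\gamma^b||\gamma^c|\longrightarrow0 .
\]
This proves \eqref{eq:mass}.

By Hadamard's inequality and the inequality of arithmetic and geometric means, $P\ge0$. Equality holds only where the $\theta^a$ all vanish, or form a positively oriented orthogonal coframe with equal lengths. Now assume \eqref{eq:cup} and $\mathfrak m\ge0$. Then $P=0$ almost everywhere.

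Locally $\theta^a=\rd v^a$ with $v\in W^{1,3}$. By Theorem~\ref{thm:LS}, on each coordinate ball $v$ is either constant or a smooth conformal local diffeomorphism. Since $N$ is connected and $\theta^a-\rd u^a\in L^2$, the second alternative holds everywhere. Thus $\tilde g=\sum_a(\theta^a)^2$ is a smooth flat metric on $N$, conformal to $g$.

The Cotton tensor of $g$ therefore vanishes on $N$, and by continuity on $M$. So $g$ is locally conformally flat, and by our initial choice $\hat g=\delta$ on the end. By Liouville's theorem $v$ is a M\"obius map there, and $\rd v-\rd z\in L^2$ forces $\rd v=\rd z$. Hence $\tilde g$ is complete, flat, and Euclidean outside a compact set. By the equality case of the Bishop--Gromov inequality, $(N,\tilde g)$ is isometric to $\R^3$. Then $v:(N,\tilde g)\to\R^3$ is a globally defined isometry, equal to $z+{\rm const}$ near infinity. It extends to a conformal diffeomorphism $M\to\Sp^3$.
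\end{proof}

\subsection{The test forms}
It remains to turn negative mass into a competitor for \eqref{eq:inf}.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose $(M,g)$ is not conformal to the round sphere. By Proposition~\ref{prop:mass} and the continuity of $\cF$, there are smooth compactly supported $\varphi^a$ with $\cF(\rd\varphi)<0$.

Let $\Psi:\R^3\to\Sp^3$ be an inverse stereographic projection with $\Psi^*g_{\rm st}=(1+|z|^2/4)^{-2}\delta$ and $\Psi^*\xi^a=\rd z^a$ at the origin. The map $U_\epsilon=\Psi(\epsilon u)$ extends to a smooth map $M\to\Sp^3$ of degree one. Put
\[
\vartheta^a_\epsilon=\epsilon^{-1}U_\epsilon^*\xi^a,\qquad
B^a_\epsilon=\rd\big(\tfrac12U_\epsilon^*\xi^a+\epsilon^2\varphi^a\big)=\epsilon^2\big(\vartheta_\epsilon^b\w\vartheta_\epsilon^c+\rd\varphi^a\big).
\]
Then $\vartheta_\epsilon^a\to\rd u^a$ locally uniformly on $N$ as $\epsilon\to0$, and $\epsilon^3\int\vartheta^1_\epsilon\w\vartheta^2_\epsilon\w\vartheta^3_\epsilon=\omega$. By Stokes' theorem,
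\[
H(B^a_\epsilon)=\frac\omega2+\epsilon^4\int_N\varphi^a\w\big(2\vartheta_\epsilon^b\w\vartheta_\epsilon^c+\rd\varphi^a\big)=\frac\omega2+O(\epsilon^4).
\]
For the energies we have
\[
\epsilon^{-3}\Big(\tfrac23\sum_aE_g(B^a_\epsilon)-2\omega\Big)
=\int_N\Big(\tfrac23\sum_a|\vartheta_\epsilon^b\w\vartheta_\epsilon^c+\rd\varphi^a|^{3/2}\dV-2\,\vartheta^1_\epsilon\w\vartheta^2_\epsilon\w\vartheta^3_\epsilon\Big).
\]
By \eqref{eq:cancel}, the integrand is $O(|z|^{-6})$ on the end, uniformly in $\epsilon$. Since $\int\rd u^a\w\rd\varphi^a=0$, dominated convergence shows that the right-hand side tends to $\cF(\rd\varphi)<0$.

So there is $c>0$ such that, for each small $\epsilon$, some index $a$ satisfies $E_g(B_\epsilon^a)\le\omega-c\epsilon^3$. For this index $J_g(B^a_\epsilon)<Y_0$. The existence statement follows from Theorem~\ref{thm:WZ}, and from Theorem~\ref{thm:sharp} in the round case.
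\end{proof}

\section{Proof of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:4}

Let $g_0$ be the product metric, with circle factor $\rd t^2$, on $M=\Sigma\times\Sp^1$ or on $X=\Hy^2\times\Sp^1$. Norms, distances, integrals and $T$ refer to $g_0$ unless another metric is indicated. Let $\sigma$ be the hyperbolic area form. We use the orientation $\sigma\w\rd t$. This loses nothing, since $t\mapsto-t$ preserves the hypotheses of Theorem~\ref{thm:3}.

\subsection{Bubbles on $\Hy^2\times\Sp^1$}\label{sec:4.1}
In cylindrical coordinates $y=(s\cos t,s\sin t,y_3)$ we have
\[
s^{-2}\delta=s^{-2}(\rd s^2+\rd y_3^2)+\rd t^2 .
\]
This identifies $X$ conformally with $\Sp^3\setminus\Gamma$, where $\Gamma$ is a round circle. The slices $S_t=\Hy^2\times\{t\}$ are the spherical caps bounded by $\Gamma$.

\begin{lemma}\label{lem:bubble}
Every bubble $\beta$ has a centre $x_*=(o_*,t_*)\in X$, a scale $\epsilon\in(0,1]$ and a parameter $\kappa\in[-1,1]$ such that, with $r_*=\dist_{\Hy^2}(\cdot,o_*)$,
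\begin{equation}\label{eq:w}
w:=|\beta|^{1/2}=\frac{\epsilon}{\cosh r_*-\sqrt{1-\epsilon^2}\cos(t-t_*)},
\end{equation}
and for every $t$,
\begin{equation}\label{eq:slice}
\int_{S_t}\beta=\pi\epsilon^2\kappa,\qquad
\int_{S_t}T_\beta(\rd t^2)\,\sigma=\frac\pi{16}\epsilon^3(3\kappa^2-1).
\end{equation}
\end{lemma}

\begin{proof}
Dilations and translations along the axis are isometries of $X$. So in \eqref{eq:bubble} we may assume that $y_*=(b\cos t_*,b\sin t_*,0)$, with $b\ge0$ and $b^2+\lambda^2=1$. Since $\cosh r_*=(1+|y|^2)/2s$, we obtain \eqref{eq:w} with $\epsilon=\lambda$.

Now use the round metric $g_{\rm st}=w^2g_0$, for which $\beta=*\xi$. The length of $\Gamma$ is $\int2\epsilon(1+y_3^2)^{-1}\rd y_3=2\pi\epsilon$. So we may take $\Gamma=\{x_3=b,\ x_4=0\}\subset\Sp^3\subset\R^4$. We have $\xi=x\ip\Omega$ and $\beta=\Omega|_{\Sp^3}$, where $\Omega$ is the K\"ahler form of an orthogonal complex structure on $\R^4$; in particular $|\Omega_{12}|=|\Omega_{34}|\le1$. By Stokes' theorem, $\int_{S_t}\beta$ is the integral of $\Omega$ over the flat disc spanning $\Gamma$. This is the first identity, with $\kappa=\pm\Omega_{12}$.

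The field $\partial_t$ is conformal Killing on $\Sp^3$. It equals $w\mathsf n$, where $\mathsf n$ is the round unit normal of $S_t$. With $\rd A$ the round area element, the second integral in \eqref{eq:slice} is
\[
\frac14\int_{S_t}(3\xi\otimes\xi-g_{\rm st})(\partial_t,\mathsf n)\,\rd A .
\]
The tensor $3\xi\otimes\xi-g_{\rm st}$ is trace free and divergence free, because $\xi$ is a unit Killing form. Hence this integral does not depend on $t$.

We evaluate it on the cap $\{x_4=0,\ x_3>b\}$. There $\mathsf n=\pm e_4$ and $\xi(\mathsf n)=\la p,x\ra$, for a unit vector $p\in\R^3$ with $p_3^2=\kappa^2$. The normal component of a conformal Killing field along a great sphere is an affine function of $x$. Since $w$ is asymptotic to the distance from $\Gamma$, it follows that $w=(x_3-b)/\epsilon$ on the cap.

Let $P_2(q)=\frac12(3q^2-1)=\frac18\big((1-q^2)^2\big)''$. The mean of $P_2(\la p,x\ra)$ over the circle $\{x_3=q\}$ is $P_2(\kappa)P_2(q)$. So the integral equals
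\[
\frac\pi\epsilon P_2(\kappa)\int_b^1(q-b)P_2(q)\,\rd q=\frac\pi\epsilon P_2(\kappa)\frac{(1-b^2)^2}8=\frac\pi{16}\epsilon^3(3\kappa^2-1).\qedhere
\]
\end{proof}

Write $\varrho=\dist(\cdot,x_*)$. From \eqref{eq:w} we read off
\begin{equation}\label{eq:wbounds}
w\simeq\frac\epsilon{\epsilon^2+\varrho^2}\ \ (\varrho\le1),\qquad
w\simeq\epsilon e^{-r_*}\ \ (\varrho\ge1),\qquad
\int_0^{2\pi}w\,\rd t\le\frac{2\pi\epsilon}{\sinh r_*}.
\end{equation}

\subsection{Localization on $\Sigma\times\Sp^1$}\label{sec:4.2}
Assume that $R\ge2$ and that the Cheeger constant of $\Sigma$ is at least $h_0$. Constants in this subsection depend only on $h_0$. Write $\Delta_\rho(o)$ for a geodesic disc in $\Sigma$.

Let $B\in L^2$ be an exact $2$-form on $M$. Averaging a primitive over the circle action, we see that the average of $B$ has the form
\[
\bar B=f\sigma+\rd u\w\rd t,\qquad f,u:\Sigma\to\R,\qquad\int_\Sigma f=0 .
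\]
We normalize $u$ to have median zero. Let $a$ be the $1$-form of zero average with $\partial_ta=\partial_t\ip(B-\bar B)$. By Cartan's formula, $\rd a$ and $B-\bar B$ have the same $t$-derivative. Both have zero average, so they are equal. Thus
\[
B=f\sigma+\rd(u\,\rd t+a),
\]
and at almost every point of $\Sigma$,
\begin{equation}\label{eq:fibre}
|f|^{3/2}+|\rd u|^{3/2}+\int_0^{2\pi}|a|^{3/2}\rd t\lesssim\int_0^{2\pi}|B|^{3/2}\rd t .
\end{equation}

For $W\subset\Sigma$ put
\[
e(W)=\int_{W\times\Sp^1}|B|^{3/2},\qquad m(W)=e(W)+\int_W|u|^{3/2}.
\]
For a smooth function $\chi:\Sigma\to[0,1]$ with $|\rd\chi|\lesssim1$ put
\begin{align*}
B_\chi&=\chi f\sigma+\rd(\chi u\,\rd t+\chi a)=\chi B+\rd\chi\w(u\,\rd t+a),\\
H_\chi&=4\pi\int_\Sigma\chi^2uf+\int_M\chi^2a\w\rd a .
\end{align*}
The form $B_\chi$ is closed. Stokes' theorem gives $H(B)=H_1$, the terms linear in $a$ having zero average.

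\begin{lemma}\label{lem:local}
If $\chi$ is supported in a disc of radius less than $R$, regard $B_\chi$ as a closed form on $\Sp^3$ with compact support in $X$. Then its helicity on $\Sp^3$ is $H(B_\chi)=H_\chi$. For general $\chi$,
\begin{equation}\label{eq:Hchi}
H_\chi\lesssim m(\supp\chi)\,\sup_{o\in\Sigma}m\big(\Delta_1(o)\cap\supp\chi\big)^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
The reflection $t\mapsto-t$ reverses the orientation of $\Sp^3$ and preserves $\chi f\sigma$. Hence $H(\chi f\sigma)=0$. With $A=\chi u\,\rd t+\chi a$, it follows that
\[
H(B_\chi)=2\int A\w\chi f\sigma+\int A\w\rd A=H_\chi .
\]
For \eqref{eq:Hchi}, take functions $\zeta_i$ with $\sum\zeta_i^2=1$ and $|\rd\zeta_i|\lesssim1$, supported in unit discs of bounded overlap. By Theorem~\ref{thm:sharp} and \eqref{eq:fibre},
\[
H_\chi=\sum_iH_{\chi\zeta_i}\lesssim\sum_iE(B_{\chi\zeta_i})^{4/3}\lesssim\sum_im\big(\supp(\chi\zeta_i)\big)^{4/3},
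\]
which implies \eqref{eq:Hchi}.
\end{proof}

\begin{lemma}\label{lem:Poincare}
Let $o\in\Sigma$ and $r=\dist(\cdot,o)$. There is $L_0=L_0(h_0)$ such that
\begin{equation}\label{eq:Poincare}
m(\{r>\rho\})\lesssim e(\{r>\rho\})\qquad\text{for }0\le\rho\le R-L_0 .
\end{equation}
Moreover, for $0<L\le R-2$,
\begin{equation}\label{eq:centre}
m(\Delta_1(o))\lesssim e^{-L}m(\Sigma)+m(\Sigma)^{1/3}e(\Delta_{L+2}(o))^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=|u|^{3/2}$. By H\"older's inequality and \eqref{eq:fibre},
\begin{equation}\label{eq:dv}
\int_W|\rd v|\lesssim\Big(\int_Wv\Big)^{1/3}e(W)^{2/3}.
\end{equation}
Suppose $\rho+L+1\le R$. Integrate $\rd v$ along rays from radius $\rho$ to radius $\rho'$, use $\sinh\rho\le e^{-L}\sinh\rho'$, and average over $\rho'\in[\rho+L,\rho+L+1]$. This gives
\begin{equation}\label{eq:trace}
\int_{r=\rho}v\le e^{-L}\int_{r>\rho}v+\int_{\rho<r<\rho+L+1}|\rd v| .
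\end{equation}
Integrating over $\rho\in(0,1)$ and using \eqref{eq:dv} yields \eqref{eq:centre}.

Since $u$ has median zero, each of the two functions $u_\pm^{3/2}1_{\{r>\rho\}}$ is nonzero on a set of area at most $V/2$. Apply the coarea formula and the Cheeger bound to each and add the results:
\[
h_0\int_{r>\rho}v\le\int_{r>\rho}|\rd v|+\int_{r=\rho}v .
\]
Now \eqref{eq:Poincare} follows from \eqref{eq:trace} with $e^{-L}\le h_0/2$, together with \eqref{eq:dv}.
\end{proof}

\subsection{Reduction to one bubble}
Suppose that Theorem~\ref{thm:3} fails for some $h_0$. By Theorem~\ref{thm:WZ}, if either conclusion fails then the infimum is attained. So there is a sequence $(\Sigma_j,\tau_j,g_j)$ satisfying the hypotheses with $\eta_j\to0$, together with minimizers $B_j\in L^2$.

We drop the index $j$ and pass to subsequences freely. Constants are independent of $j$, and $o(\cdot)$ refers to $j\to\infty$. Since $V\ge\max\{4\pi,\,2\pi(\cosh R-1)\}$, we have
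\begin{equation}\label{eq:regime}
\tau V^{1/2}\to0,\qquad e^{-2R}=o(\tau),\qquad R\to\infty,\qquad\tau R\to0 .
\end{equation}
Write $Y=\Yc(M,[g])\le Y_0$ and normalize $E_g(B)=\omega$. Then $H(B)=\omega^{4/3}/Y\ge\omega/2$.

We first adapt the metric to the place where $B$ may concentrate. Take a closed $g_0$-ball of least radius carrying at least half of $E_g(B)$. Let $x$ be its centre and $\ell$ its radius. After a rotation, $t(x)=0$. Fix a smooth function $\psi$ on $\Sp^1$ which has mean value $1$ and vanishes for $|t|\le1$. Pull back $g$ and $B$ by the diffeomorphism $t\mapsto(1-\tau)^{-1}\int_0^t(1-\tau\psi)$. Then
\begin{equation}\label{eq:k}
k:=g-g_0=-2\tau\psi(t)\,\rd t^2+h,\qquad\|h\|_{C^4}=o(\tau).
\end{equation}

Near $x$ use the Euclidean model of Section~\ref{sec:4.1}, with $x$ placed at $(1,0,0)$, and translate the coordinates $y$ so that $y(x)=0$. On $\{|y|<\frac12\}$ we have $s^2g=\delta+s^2h$. A conformal change killing the Ricci tensor at $x$, followed by passage to normal coordinates, brings this metric to the form $\delta+O(|y|^3)$. Only the $2$-jet of the conformal factor and the $3$-jet of the coordinate change matter here, and these differ from the trivial jets by $O(\|h\|_{C^2})$. Cutting off the corresponding polynomials, we may therefore assume, in addition to \eqref{eq:k}, that
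\begin{equation}\label{eq:jet}
\text{the $2$-jet of $h$ vanishes at $x$.}
\end{equation}
The diffeomorphisms used fix $x$ and are $(1+o(1))$-bi-Lipschitz. Consequently:
\begin{equation}\label{eq:half}
\begin{gathered}
\text{the ball of radius $2\ell$ about $x$ carries at least half of $E_g(B)$,}\\
\text{and no ball of radius less than $\ell/2$ does.}
\end{gathered}
\end{equation}

We now apply Section~\ref{sec:4.2} to $B$. By \eqref{eq:Poincare}, $m(\Sigma)\lesssim1$. By \eqref{eq:Hchi} with $\chi=1$, some $o\in\Sigma$ satisfies $m(\Delta_1(o))\gtrsim1$. Then \eqref{eq:centre} provides a fixed $L$ with
\begin{equation}\label{eq:nonvanish}
e(\Delta_{L+2}(o))\gtrsim1 .
\end{equation}
Let $r=\dist(\cdot,o)$. Choose integers $K\to\infty$ so slowly that $\rho_0=R-2K$ still satisfies $e^{-2\rho_0}=o(\tau)$, and put $e_0=e(\{r>\rho_0\})$. By \eqref{eq:Poincare} and the pigeonhole principle, there is $\rho\in[\rho_0,R-K-1]$ with
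\[
m(\{\rho<r<\rho+1\})\lesssim e_0/K=o(e_0).
\]
Put $e_1=e(\{r>\rho\})$ and $U=\Delta_\rho(o)\times\Sp^1$. Choose cut-off functions with $\chi^2+\chi'^2=1$, where $\chi=1$ on $\{r\le\rho\}$ and $\chi=0$ on $\{r\ge\rho+1\}$. Then
\begin{equation}\label{eq:split}
H(B)=H_\chi+H_{\chi'},\qquad E(B_\chi)=e(\Delta_\rho(o))+o(e_0),\qquad E(B_{\chi'})=e_1+o(e_0).
\end{equation}

\begin{lemma}\label{lem:tight}
We have $e_1\to0$, $H_{\chi'}\le o(e_1)$, $E(B_\chi)\to\omega$ and $H(B_\chi)\to\omega/2$.
\end{lemma}

\begin{proof}
Let $c_0=V^{-1}\int\chi'f=V^{-1}\int(\chi'-1)f$. Since $|\Delta_{\rho+1}(o)|\lesssim e^{-K}V$, H\"older's inequality gives $c_0=o(V^{-2/3})$. The form $B_{\chi'}-c_0\sigma$ is exact on $M$. Its $g$-energy is $e_1+o(1)$. Its helicity is $H_{\chi'}-4\pi c_0\int\chi'u=H_{\chi'}+o(1)$, because $\int|u|\lesssim V^{1/3}$. Hence $YH_{\chi'}\le e_1^{4/3}+o(1)$.

By Theorem~\ref{thm:sharp}, also $YH_\chi\le e(\Delta_\rho(o))^{4/3}+o(1)$. Adding the two bounds, we obtain
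\[
\omega^{4/3}\le e(\Delta_\rho(o))^{4/3}+e_1^{4/3}+o(1),\qquad\text{while}\quad e(\Delta_\rho(o))+e_1=\omega+o(1).
\]
In view of \eqref{eq:nonvanish}, this forces $e_1\to0$, and so $E(B_\chi)\to\omega$. By \eqref{eq:Hchi} and \eqref{eq:Poincare}, $H_{\chi'}\lesssim e_1^{4/3}$. Thus $H(B_\chi)\ge\omega/2-o(1)$, and Theorem~\ref{thm:sharp} gives the matching upper bound.
\end{proof}

Apply Proposition~\ref{prop:stab} to $B_\chi$. After multiplying $B$ by a factor $1+o(1)$, we obtain a bubble $\beta$ with
\begin{equation}\label{eq:stab}
B_\chi=\beta+D,\qquad E(D)\to0,\qquad I(B_\chi)\ge\frac\omega6+c\,\cE,\qquad\cE:=\int_X\cR(\beta,D).
\end{equation}
Let $x_*,\epsilon,\kappa,w$ be as in Lemma~\ref{lem:bubble}. The scale $\epsilon$ may tend to zero arbitrarily fast, so every error below has to be measured against it.

By \eqref{eq:nonvanish} and \eqref{eq:wbounds}, $\dist(o,o_*)\lesssim1$. Hence \eqref{eq:wbounds} gives
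\begin{equation}\label{eq:tails}
\int_{X\cap\{r>\rho_0\}}w^3\lesssim\epsilon^3e^{-2\rho_0}=o(\tau\epsilon^3),\qquad
\int_{X\setminus U}w^2=o(\epsilon^2),\qquad
\int_Uw\lesssim\epsilon R .
\end{equation}
It also gives $\int_{\varrho>\Lambda\epsilon}w^3\lesssim\Lambda^{-3}$. So for a fixed large $\Lambda$, the ball of radius $\Lambda\epsilon$ about $x_*$ carries more than half of $E_g(B)$. By \eqref{eq:half}, $\ell\le2\Lambda\epsilon$, and this ball meets the ball of radius $2\ell$ about $x$. Therefore
\begin{equation}\label{eq:close}
\dist(x,x_*)\lesssim\epsilon .
\end{equation}

\subsection{Energy versus flux}

\begin{lemma}\label{lem:Theta}
The quantity $\Theta=\int_U\big(|B|_g^{3/2}\dV_g-|B|^{3/2}\dV_{g_0}\big)$ satisfies
\[
\Theta=\frac{\pi^2}4\tau\epsilon^3(1-3\kappa^2)+o(\tau\epsilon^3+\cE).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:k} and \eqref{eq:jet}, $|k|\lesssim\tau\min\{1,\dist(\cdot,x)^3\}$. With \eqref{eq:wbounds} and \eqref{eq:close}, this gives $\int_U|k|^2w^3\lesssim\tau^2\epsilon^3$. Since $B=\beta+D$ on $U$, we deduce from \eqref{eq:var} and \eqref{eq:R2} that
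\[
\Big|\Theta-\int_UT_\beta(k)\Big|\lesssim\tau^2\epsilon^3+\tau\cE+\tau\epsilon^{3/2}\cE^{1/2}=o(\tau\epsilon^3+\cE).
\]
By \eqref{eq:slice} and \eqref{eq:tails},
\[
\int_UT_\beta(-2\tau\psi\,\rd t^2)=\frac{\pi^2}4\tau\epsilon^3(1-3\kappa^2)+o(\tau\epsilon^3).
\]

It remains to prove $\int_UT_\beta(h)=o(\tau\epsilon^3)$. This is clear if $\epsilon\gtrsim1$, so suppose that $\epsilon\to0$. Use the coordinates $y$ centred at $x$. Outside $\{|y|<\frac12\}$ the bubble has energy $O(\epsilon^3)$, and on $\{|y|<\epsilon\}$ we have $|h|=o(\tau\epsilon^3)$. So both regions contribute $o(\tau\epsilon^3)$.

On the remaining annulus, conformal invariance lets us replace $(g_0,h)$ by $(\delta,s^2h)$. By \eqref{eq:jet}, $s^2h=h_3+o(\tau)|y|^4$, where $h_3$ is a homogeneous cubic with coefficients $o(\tau)$. By \eqref{eq:close}, the bubble is given by \eqref{eq:bubble} with $\lambda\simeq\epsilon$ and $|y_*|\lesssim\epsilon$. Hence, with $\theta=y/|y|$, we have $\nu=2\la v,\theta\ra\theta-v+O(\epsilon/|y|)$, and so
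\[
T_\beta=\lambda^3|y|^{-6}T_0(\theta)+O(\epsilon^4|y|^{-7})
\]
with $T_0$ bounded and even. Since $h_3$ is odd, the product of the two leading terms integrates to zero over the annulus. The rest is bounded by
\[
o(\tau)\int_{\epsilon<|y|<1/2}\big(\epsilon^4|y|^{-4}+\epsilon^3|y|^{-2}\big)\rd y=o(\tau\epsilon^3).\qedhere
\]
\end{proof}

Minimality and exactness now give incompatible conditions on $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We have $E_g(B)=e(\Delta_\rho(o))+\Theta+(1+o(1))e_1$. By \eqref{eq:IJ}, \eqref{eq:split} and Lemma~\ref{lem:tight},
\[
\frac\omega6\ge I_g(B)\ge I(B_\chi)+\frac23\Theta+\frac12e_1-o(e_0).
\]
By \eqref{eq:R2} and \eqref{eq:tails},
\[
e_0=e_1+\int_{U\cap\{r>\rho_0\}}|\beta+D|^{3/2}\lesssim e_1+\cE+\tau\epsilon^3 .
\]
Inserting \eqref{eq:stab} and Lemma~\ref{lem:Theta}, we find a constant $c'>0$ such that
\[
c'(\cE+e_1)\le\tau\epsilon^3\big(3\kappa^2-1+o(1)\big).
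\]
In particular,
\begin{equation}\label{eq:two}
\liminf\kappa^2\ge\tfrac13\qquad\text{and}\qquad\cE+e_1\lesssim\tau\epsilon^3 .
\end{equation}

On the other hand, $\int_MB\w\rd t=0$ because $B$ is exact. By \eqref{eq:slice}, $\int_X\beta\w\rd t=2\pi^2\epsilon^2\kappa$. Subtract these identities and use \eqref{eq:R2}, \eqref{eq:tails} and H\"older's inequality:
\begin{align*}
2\pi^2\epsilon^2|\kappa|&\le\int_{X\setminus U}w^2+\int_U|D|+\int_{M\setminus U}|B|\\
&\lesssim o(\epsilon^2)+V^{1/3}(\cE+e_1)^{2/3}+(\epsilon R\,\cE)^{1/2}.
\end{align*}
By \eqref{eq:two} and \eqref{eq:regime}, it follows that
\[
|\kappa|\lesssim o(1)+(\tau V^{1/2})^{2/3}+(\tau R)^{1/2}\longrightarrow0 .
\]
This contradicts the first half of \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Buser and Sarnak \cite{BS} exhibit closed hyperbolic surfaces with $V\to\infty$ and systole $2R\ge\frac43\log V-C$. These are principal congruence surfaces attached to a quaternion division algebra over $\mathbb Q$. By Selberg's theorem \cite{Sel} and the Jacquet--Langlands correspondence \cite{JL}, their first Laplace eigenvalue satisfies $\lambda_1\ge3/16$. Buser's inequality $\lambda_1\le2h_\Sigma+10h_\Sigma^2$ \cite{Bus} then bounds their Cheeger constants $h_\Sigma$ from below.

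Take $\tau=1/V$. Then $e^{-2R}/\tau\lesssim V^{-1/3}$ and $\tau V^{1/2}=V^{-1/2}$, so Theorem~\ref{thm:3} applies once $V$ is large. The product metric $g_\Sigma+(1-\tau)^2\rd t^2$ is locally conformally flat, and each of its $C^4$-neighbourhoods contains metrics with nonzero Cotton tensor.
\end{proof}

\appendix
\section{Stability on the sphere}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
The argument follows the scheme of \cite{BE,FZ}; compare \cite{WZa}. Norms refer to the round metric.

\smallskip\noindent\emph{Step 1: compactness.}
By Hersch's lemma \cite{Her}, after conformal transformations the measures $|B_j|^{3/2}\dV$ have centre of mass $0\in\R^4$. Along a subsequence $B_j\rightharpoonup B_\infty$, and these measures converge to a measure whose atoms have masses $\mu_i$. The concentration--compactness analysis of minimizing sequences in \cite[Section 4]{WZc} gives, without using the strict inequality assumed there,
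\[
\omega\ge E(B_\infty)+\sum_i\mu_i,\qquad\frac\omega2\le H(B_\infty)+Y_0^{-1}\sum_i\mu_i^{4/3}.
\]
By Theorem~\ref{thm:sharp}, $\omega^{4/3}\le E(B_\infty)^{4/3}+\sum_i\mu_i^{4/3}$. So either $E(B_\infty)=\omega$, or one atom carries all the mass. The centre of mass condition excludes the second case. Hence $B_j\to B_\infty$ strongly, and $B_\infty$ is a bubble. We may assume that $B_\infty=*\xi^3$.

\smallskip\noindent\emph{Step 2: the second variation.}
For a closed form $G\in L^2$, write $Z=*G=\sum_af_a\xi^a$. The second variation of $I$ at $*\xi^3$ is
\[
Q(G)=\int\big(|Z|^2-\tfrac12f_3^2\big)-2H(G),\qquad H(G)=\int\la\curl^{-1}Z,Z\ra .
\]
Let $\mathcal T$ be the span of the forms $*\xi^a$ and of the Lie derivatives $\mathcal L_{\nabla p}(*\xi^3)$, where $p$ is a linear function on $\R^4$. We claim that $Q(G)>0$ whenever $0\ne G\perp\mathcal T$.

The fields dual to the $\xi^a$ are Killing, so they preserve the degree of spherical harmonics. Thus the divergence, $\curl$ and $Q$ all split according to the degree $l$ of the coefficients $f_a$. For co-closed $Z$, the structure equations give
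\[
\curl(\curl-2)Z=\sum_a(\rd^*\rd f_a)\xi^a .
\]
Hence in degree $l$ the eigenvalues of $\curl$ lie in $\{l+2,-l\}$.

The block $l=0$ is contained in $\mathcal T$. For $l\ge2$ we have $Q\ge\frac12\int(|Z|^2-f_3^2)\ge0$. Here $Q=0$ forces $Z=f_3\xi^3$ and $\curl Z=4Z$. Since $\la\curl(f_3\xi^3),\xi^3\ra=2f_3$, this means $Z=0$.

For $l=1$ we have $Q\ge\frac13\int|Z|^2$ on the subspace $\{f_3=0\}$. The forms $\mathcal L_{\nabla p}(*\xi^3)$ lie in this block and have $f_3=-2p$, so they span a complement of that subspace. They lie in the kernel of $Q$, because all bubbles are critical points of $I$. The claim follows.

\smallskip\noindent\emph{Step 3: the nonlinear estimate.}
Consider the forms $\phi_p^*(*\xi)$, where $\xi$ is a positive Killing form and $\phi_p$ is the time-one flow of $\nabla p$. They form a seven-parameter family of multiples of bubbles, whose differential at $*\xi^3$ is an isomorphism onto $\mathcal T$. By the inverse function theorem, some member $s_j^{-1}\beta_j$ of this family has the same $L^2$-pairings with $\mathcal T$ as $B_j$. Here $s_j\to1$ and $\beta_j\to*\xi^3$ smoothly. Thus $D_j\perp\mathcal T$ and $E(D_j)\to0$.

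Since $\rd\,\mathsf j(\beta_j)=2\beta_j$, we have
\[
I(s_jB_j)=\frac\omega6+\delta_j^2-H(D_j),\qquad\delta_j^2:=\int\cR(\beta_j,D_j)\to0 .
\]
If the proposition fails, then along a subsequence $\delta_j>0$ and $H(D_j)\ge(1-o(1))\delta_j^2$.

Let $G_j=\delta_j^{-1}D_j$ on $\{|D_j|\le\delta_j^{1/2}\}$, and $G_j=0$ elsewhere. On the complementary set, \eqref{eq:R} gives $\cR\gtrsim\delta_j^{1/4}|D_j|^{3/2}$. Hence $E(\delta_j^{-1}D_j-G_j)\lesssim\delta_j^{1/4}\to0$. On the first set, Taylor's formula gives
\[
\frac12\int\big(|G_j|^2-\tfrac12\la G_j,*\xi^3\ra^2\big)\le1+o(1).
\]
So, along a subsequence, $G_j\rightharpoonup G$ in $L^2$, where $G$ is closed and orthogonal to $\mathcal T$.

Using the Hodge Green operator $\mathsf G$, extend $H$ to all $2$-forms by $H(D)=\int\rd^*\mathsf GD\w D$. This quadratic form is bounded on $L^{3/2}$ and weakly sequentially continuous on $L^2$. Therefore $H(G)=\lim\delta_j^{-2}H(D_j)\ge1$. By lower semicontinuity, $Q(G)\le2-2H(G)\le0$. Since $G\ne0$, this contradicts Step~2.
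\end{proof}

\end{document}
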